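\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\va}{\varphi}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Two-sided comparison principles for time-fractional diffusion equations
with measurable coefficients and the Robin boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider time-fractional diffusion equations with a non-homogeneous Robin
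condition in a bounded Lipschitz domain of any dimension. The coefficients are
only bounded and measurable in space and time, and the lower-order and Robin
coefficients may have any sign. We prove that the solution with non-negative
data lies between constant multiples of the solutions to two equations with
constant coefficients in the whole space. This holds for every non-increasing
singular memory kernel, with constants independent of the kernel. For the Caputo
derivative it gives matching pointwise bounds of Aronson type up to the boundary.
We deduce strict positivity, a conjecture of Luchko and Yamamoto on the Robin
coefficient, and two-sided bounds for semilinear equations. We also prove a
Harnack inequality for local solutions in all dimensions, with an optimal
correction term that depends only on the initial value.
\end{abstract}

\noindent
{\sl Key Words}: fractional diffusion equation; comparison principle; Robin
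boundary condition; strict positivity; Aronson estimates; Harnack inequality

\section{Introduction}

This paper is concerned with the time-fractional diffusion equation
\begin{equation}\label{eq}
\pa_t^\alpha(u-a)=\sum_{i,j=1}^d\pa_i(a_{ij}(x,t)\pa_ju)
+\sum_{j=1}^db_j(x,t)\pa_ju+c(x,t)u+F(x,t)
\end{equation}
in $\Om\times(0,T)$, under the Robin boundary condition
\begin{equation}\label{bc}
\sum_{i,j=1}^da_{ij}(x,t)\nu_i\pa_ju+\sigma(x,t)u=g(x,t)
\quad\mbox{on }\pa\Om\times(0,T).
\end{equation}
Here $\pa_t^\alpha$ is the Caputo derivative of order $\alpha\in(0,1)$,
$a=a(x)$ is the initial value, and $\Om\subset\R^d$, $d\ge1$, is a bounded
connected Lipschitz domain with outward normal $\nu$. Our standing assumption is
that the coefficients are real and measurable and that, for some $\kappa,M>0$,
\begin{equation}\label{coef}
|a_{ij}|,\,|b_j|,\,|c|,\,|\sigma|\le M,\qquad
\sum_{i,j=1}^da_{ij}\xi_i\xi_j\ge\kappa|\xi|^2\quad(\xi\in\R^d).
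\end{equation}
Only for upper bounds that are uniform in $T$ do we also assume that, for some
$\delta>0$ and almost all $t$,
\begin{equation}\label{diss}
c\le0,\qquad\sigma\ge0,\qquad
\int_\Om|c(x,t)|\,dx+\int_{\pa\Om}\sigma(x,t)\,dS\ge\delta.
\end{equation}

For parabolic equations ($\alpha=1$), the positivity of solutions has a sharp
quantitative form. By Aronson's theorem \cite{Ar}, the fundamental solution lies
between two Gaussian kernels, however rough the coefficients are. Our main
purpose is to obtain the corresponding form of the comparison principle for
\eqref{eq}, \eqref{bc}.

Luchko and Yamamoto \cite[Theorem 4.1]{LY} proved that $a\ge0$ and $F\ge0$ imply
$u\ge0$; see also \cite{LY1}. They assume that $d\le3$, that $g=0$, that the
boundary and the coefficients are sufficiently smooth, that $a_{ij}=a_{ji}$ and
$\sigma\ge0$ do not depend on $t$, and that $a\in H^1_0(\Om)$. They also showed
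that $u$ decreases as $\sigma$ increases if $c<0$ and $\sigma\ge\sigma_0>0$, and
conjectured that the condition on $c$ can be dropped.

Weak maximum and comparison principles for measurable coefficients are due to
Zacher \cite{Z08}, Vergara and Zacher \cite{VZ}, and Kopteva \cite{Kop}.
Zacher's weak Harnack inequality \cite{Z13} gives strict positivity in the
interior for equations without lower-order terms. For the Dirichlet problem with
time-independent coefficients, strict positivity was studied in \cite{LRY} and
recently, with source terms, by Tian and Liu \cite{TL}. Two-sided kernel bounds
were obtained by Chen, Kim, Kumagai and Wang \cite{CKKW} and by Johnston and
Kolokoltsov \cite{JK}. These bounds come from subordination to one semigroup,
which requires an operator that does not depend on time. We know of no such
bounds for measurable time-dependent coefficients.

We prove them for the problem \eqref{eq}, \eqref{bc} under the sole assumption
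\eqref{coef}, for the contributions of all three data $a,F,g$. For instance, if
$d\ge3$, $F=g=0$, $a\ge0$ and $t\le1$, then throughout $\Om$ the solution is
bounded above and below by constant multiples of
\[
\int_\Om\Big(\frac1{t^{\alpha d/2}}+\frac1{t^\alpha|x-y|^{d-2}}\Big)
\exp\Big(-\gamma\Big(\frac{|x-y|^2}{t^\alpha}\Big)^{\frac1{2-\alpha}}\Big)a(y)\,dy,
\]
with two values of $\gamma>0$. Under \eqref{diss} we obtain matching bounds for
all times.

The same estimates lead to a Harnack inequality for local solutions. Dier,
Kemppainen, Siljander and Zacher \cite{DKSZ} showed that the classical inequality
fails for $d\ge2$. For the Cauchy problem with constant coefficients they found a
substitute involving a potential of the initial value. Ryszewska and Zacher
\cite{RZ} proved the classical inequality for local solutions when $d=1$. We show
that, for local solutions in every dimension, the local Newtonian potential of
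$a$ is the only obstruction.

For the proof we smooth the memory kernel and expand the solution in time-ordered
products of resolvents. This is an analytic version of the compound Poisson
approximation behind Kolokoltsov's chronological Feynman--Kac formula \cite{Kol}.
The point is that each product is an average of solution operators of parabolic
equations whose coefficients jump in time. Gaussian bounds are insensitive to
such jumps, so all the products obey the same bounds, whatever the number of
factors.

Section \ref{s2} treats well-posedness, and Section \ref{s3} contains the key
lemma. The main results for linear equations are in Section \ref{s4}. Section
\ref{s5} deals with semilinear equations and Section \ref{s6} with the Harnack
inequality. After some concluding remarks, the Appendix supplies the parabolic
estimates that we use.

\section{Well-posedness of the initial-boundary value problems}\label{s2}

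Inequalities between functions are meant almost everywhere, and suprema and
infima of functions are essential ones. After a change on a null set, we may
assume that \eqref{coef}, and \eqref{diss} when it is imposed, hold for every
$t$. We set
\begin{equation}\label{form}
\langle A(t)w,v\rangle=\int_\Om\Big(\sum_{i,j}a_{ij}\pa_jw\,\pa_iv
-\sum_jb_j(\pa_jw)v-cwv\Big)dx+\int_{\pa\Om}\sigma wv\,dS .
\end{equation}
We work with $V\subset H=L^2(O)\subset V'$ in three settings:
\begin{itemize}
\item[(R)] $O=\Om$, $V=H^1(\Om)$, and $A(t)$ is given by \eqref{form};
\item[(D)] $O$ is a ball, $V=H^1_0(O)$, and $A(t)$ is given by \eqref{form} with
$O$ in place of $\Om$ and no boundary term;
\item[(C)] $O=\R^d$, $V=H^1(\R^d)$, and $A(t)=L:=-\mu\Delta-\omega$ with
constants $\mu>0$, $\omega\in\R$.
\end{itemize}
The norm and scalar product of $H$ are $\|\cdot\|$ and $(\cdot,\cdot)$. In each
setting there are $\kappa_1,\omega_0>0$ with
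\begin{equation}\label{gar}
\langle A(t)v,v\rangle\ge\kappa_1\|v\|_V^2-\omega_0\|v\|^2,\qquad v\in V.
\end{equation}
In (R) this follows from the trace inequality
$\|v\|^2_{L^2(\pa\Om)}\le\ep\|\nabla v\|^2+C_\ep\|v\|^2$.

We write $(k*w)(t)=\int_0^tk(t-s)w(s)\,ds$ and $\pa_t^kw=(k*w)'$, and admit every
kernel such that
\begin{equation}\label{K}
k\in L^1(0,T),\qquad k\ge0,\qquad k\mbox{ is non-increasing},\qquad k(0+)=\infty.
\end{equation}
The \emph{Caputo case} is $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$.

\begin{definition}
Let $a\in H$ and $f\in L^2(0,T;V')$. A function $u\in L^2(0,T;V)$ is the solution
of $\pa_t^k(u-a)+Au=f$, or the solution with data $(a,f)$, if
\begin{equation}\label{weak}
k*(u-a)+1*(Au-f)=0\quad\mbox{in $V'$ for almost all }t\in(0,T).
\end{equation}
\end{definition}

The problem \eqref{eq}, \eqref{bc} is the setting (R) with $f=F+g\,dS$, that is,
$\langle f,v\rangle=\int_\Om Fv\,dx+\int_{\pa\Om}gv\,dS$. We always take
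$a\in L^2(\Om)$, $F\in L^2(\Om\times(0,T))$ and $g\in L^2(\pa\Om\times(0,T))$. In
the Caputo case \eqref{weak} means $u-a=J^\alpha(f-Au)$, where $J^\alpha$ is the
Riemann--Liouville integral. Thus the solutions considered in \cite{LY} are
included.

The results of this section are essentially known \cite{Z08,Z09,VZ}. We prove
them because we need the following approximation. Fix $0\le\rho_\ep\in
C_0^\infty(0,\ep)$ with integral one, extend $k$ by zero beyond $T$, and put
\[
k_n(t)=\int_0^\infty\rho_{1/n}(s)k(t+s)\,ds,\qquad m_n=k_n(0),\qquad h_n=-k_n'.
\]
Then $k_n$ is smooth, $k_n,h_n\ge0$, $k_n\to k$ in $L^1(0,T)$ and $m_n\to\infty$.
Since $(k_n*w)'=m_nw-h_n*w$, the equation with kernel $k_n$ reads
\begin{equation}\label{app}
(m_n+A(t))u_n=h_n*u_n+f_n,\qquad f_n:=k_na+f.
\end{equation}
For $m_n>\omega_0$, the Lax--Milgram lemma shows that
$R_n(t)=(m_n+A(t))^{-1}:V'\to V$ has norm at most $1/\kappa_1$. So \eqref{app} is
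a Volterra equation with a bounded kernel. Its solution is
\begin{equation}\label{ser}
u_n(t_0)=\sum_{j=0}^\infty\ \int\limits_{0<t_j<\dots<t_1<t_0}
\Big(\prod_{i=1}^jh_n(t_{i-1}-t_i)\Big)R_n(t_0)\cdots R_n(t_j)f_n(t_j)\,
dt_1\cdots dt_j .
\end{equation}
The term $j=0$ is $R_n(t_0)f_n(t_0)$, and the $j$-th term has norm $O(C_n^j/j!)$
in $L^2(0,T;V)$.

\begin{theorem}\label{wp}
In each of the three settings there is a unique solution $u$ with data $(a,f)$,
and $u_n\to u$ weakly in $L^2(0,T;V)$. Moreover,
\[
\|u\|_{L^2(0,T;V)}\le C\big(\|a\|+\|f\|_{L^2(0,T;V')}\big),
\]
where $C$ depends only on $k,T,\kappa_1,\omega_0$.
\end{theorem}

We first record an energy inequality. Since $\int_0^th_n\,ds+k_n(t)=m_n$, the
inequality $2(v,w)\le\|v\|^2+\|w\|^2$ gives, for $w\in L^2(0,T;H)$,
\[
2(m_nw-h_n*w-k_na,w)\ge m_n\|w\|^2-h_n*\|w\|^2-k_n\|a\|^2 .
\]
Let $\phi_n=\la\int_0^Te^{-\la t}k_n\,dt$ with $\la>0$. Integration by parts
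yields $\int_0^Te^{-\la t}h_n\,dt\le m_n-\phi_n$. Hence
\begin{equation}\label{en}
2\int_0^Te^{-\la t}(m_nw-h_n*w-k_na,w)\,dt
\ge\phi_n\int_0^Te^{-\la t}\|w\|^2dt-\|k_n\|_{L^1}\|a\|^2 .
\end{equation}
As $k(0+)=\infty$, we can fix $\la$ so that
$\phi:=\la\int_0^Te^{-\la t}k\,dt>2\omega_0$. Note that $\phi_n\to\phi$.

\begin{lemma}\label{wmp}
Let $z\in L^2(0,T;H^1(O))$ satisfy $z^+\in L^2(0,T;V)$ and
$k*(z-z_0)+1*Az=0$ in $V'$, where $z_0\in H$ and $z_0\le0$. Then $z\le0$.
\end{lemma}

\begin{proof}
The function $z_\ep=\rho_\ep*z$ is smooth in $t$ and vanishes at $t=0$. Also
$z_\ep^+(t)\in V$, because $0\le z_\ep^+\le\rho_\ep*z^+$. Convolving the equation
with $\rho_\ep'$, we get
\[
k*z_\ep'+\rho_\ep*(Az)=(\rho_\ep*k)z_0\le0 .
\]
Since $h_n\ge0$,
\[
(k_n*z_\ep',z_\ep^+)=(m_nz_\ep-h_n*z_\ep,z_\ep^+)
\ge(m_nz_\ep^+-h_n*z_\ep^+,z_\ep^+).
\]
We apply \eqref{en} with $w=z_\ep^+$ and $a=0$, and let $n\to\infty$. This gives
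\[
\int_0^Te^{-\la t}\Big(\frac\phi2\|z_\ep^+\|^2
+\langle\rho_\ep*(Az),z_\ep^+\rangle\Big)dt\le0 .
\]
Now let $\ep\to0$. Since $\langle Az,z^+\rangle=\langle Az^+,z^+\rangle$,
\eqref{gar} shows that $z^+=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wp}]
Uniqueness follows from Lemma \ref{wmp}. Testing \eqref{app} with $e^{-\la t}u_n$
and using \eqref{gar} and \eqref{en}, we obtain for large $n$
\[
\kappa_1\int_0^Te^{-\la t}\|u_n\|_V^2\,dt\le\frac12\|k_n\|_{L^1}\|a\|^2
+\int_0^Te^{-\la t}\langle f,u_n\rangle\,dt .
\]
Thus $u_n$ obeys the asserted bound. Since $k_n*(u_n-a)+1*(Au_n-f)=0$ and
$k_n\to k$ in $L^1$, every weak limit point satisfies \eqref{weak}. By uniqueness
the whole sequence converges weakly.
\end{proof}

\section{Key lemma}\label{s3}

For fixed $t$, let $e^{-\tau A(t)}$, $\tau\ge0$, be the semigroup on $H$
associated with $A(t)$. We compare the products
\begin{equation}\label{prod}
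U=e^{-\tau_0A(t_0)}\cdots e^{-\tau_jA(t_j)},\qquad\tau=\tau_0+\dots+\tau_j,
\end{equation}
where $j\ge0$, $t_i\in(0,T)$ and $\tau_i>0$ are arbitrary, with
\[
(e^{-\tau L}\va)(x)=e^{\omega\tau}(4\pi\mu\tau)^{-d/2}
\int_{\R^d}e^{-|x-y|^2/(4\mu\tau)}\va(y)\,dy .
\]
Data given on $O$ are extended by zero to $\R^d$.

\begin{lemma}[Transfer of bounds]\label{key}
Consider the setting (R) or (D). Let $D\subset O$ be open and $C_*>0$. Suppose
that every product \eqref{prod} satisfies
\begin{equation}\label{hyp}
U\va\ge C_*e^{-\tau L}\va\quad\mbox{in }D
\end{equation}
for all non-negative $\va\in H$ that vanish outside $D$. Let $a\in H$ and
$f\in L^2(0,T;H)$ be non-negative and vanish outside $D$. Let $u$ be the solution
with data $(a,f)$, and $v$ the solution with the same data in the setting (C).
Then $u\ge C_*v$ in $D\times(0,T)$.

The statement remains true with $\le$ in place of $\ge$ in both \eqref{hyp} and
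the conclusion.
\end{lemma}

\begin{proof}
For large $n$ we have $R_n(t)=\int_0^\infty e^{-m_n\tau}e^{-\tau A(t)}d\tau$ on
$H$, and likewise for $(m_n+L)^{-1}$. Multiply \eqref{hyp} by $e^{-m_n\tau}$ and
integrate over $(\tau_0,\dots,\tau_j)\in(0,\infty)^{j+1}$. The result is
\[
R_n(t_0)\cdots R_n(t_j)\va\ge C_*(m_n+L)^{-j-1}\va\quad\mbox{in }D,
\]
with the same $C_*$ for all $n$ and $j$. This applies to $\va=f_n(t_j)$. The
series \eqref{ser} for $u_n$ and for the approximation $v_n$ of $v$ have the same
non-negative weights $\prod h_n(t_{i-1}-t_i)$. Hence $u_n\ge C_*v_n$ in
$D\times(0,T)$. The inequality is preserved by the weak limits of Theorem
\ref{wp}. The upper bound is proved in the same way.
\end{proof}

The hypothesis of Lemma \ref{key} is supplied by parabolic theory. We write
$L_\pm=-\mu_\pm\Delta-\omega_\pm$, and $B_r$ for the ball of radius $r$ about the
origin.

\begin{lemma}\label{par}
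{\rm(i)} In the setting (R) there are $C,\mu_\pm>0$, $\omega_-<0$ and
$\omega_+\in\R$, depending only on $\Om,\kappa,M$, such that every product
\eqref{prod} satisfies
\begin{equation}\label{gauss}
C^{-1}e^{-\tau L_-}\va\le U\va\le Ce^{-\tau L_+}\va\quad\mbox{in }\Om
\end{equation}
for $0\le\va\in L^2(\Om)$. Under \eqref{diss} one can take $\omega_+<0$, with
constants depending also on $\delta$.

{\rm(ii)} There is $M_0=M_0(d,\kappa)>0$ with the following property. In the
setting (D) with $O=B_4$ and $|b_j|,|c|\le M_0$, the bounds \eqref{gauss} hold in
$B_3$ for $\va\ge0$ vanishing outside $B_3$. Here $\omega_\pm<0$, and all
constants depend only on $d,\kappa,M$.
\end{lemma}

The proof uses classical arguments and is given in the Appendix.

\section{Two-sided comparison principles for linear equations}\label{s4}

Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{coef} and \eqref{K}, and let $a,F,g\ge0$. Let $u$ be the solution of
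\eqref{eq}, \eqref{bc} with $\pa_t^k$ in place of $\pa_t^\alpha$. Let $v_\pm$ be
the solutions of
\[
\pa_t^k(v_\pm-a)-\mu_\pm\Delta v_\pm-\omega_\pm v_\pm=F+g\,dS
\quad\mbox{in }\R^d\times(0,T).
\]
Then
\begin{equation}\label{two}
0\le C^{-1}v_-\le u\le Cv_+\quad\mbox{in }\Om\times(0,T).
\end{equation}
The constants $C,\mu_\pm,\omega_\pm$ are those of Lemma \ref{par}(i). In
particular they do not depend on $k$ or $T$.
\end{theorem}

\begin{proof}
Let first $g=0$. Then $v_-\ge0$ by \eqref{ser} and Theorem \ref{wp}, and the other
two inequalities follow from Lemmas \ref{key} and \ref{par}(i).

In general, $f=F+g\,dS$ is a limit in $L^2(0,T;V')$ of non-negative functions in
$L^2(\Om\times(0,T))$. Otherwise the Hahn--Banach theorem would give
$w\in L^2(0,T;V)$ with $\int_0^T\langle f,w\rangle dt<0$ and
$\int_0^T(\va,w)\,dt\ge0$ for all such functions $\va$. The latter condition
makes $w$ and its trace non-negative, which contradicts the former.

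Extension by zero is continuous from $V'$ to $H^{-1}(\R^d)$, being the adjoint of
restriction. By Theorem \ref{wp}, $u$ and $v_\pm$ therefore depend continuously on
$f\in L^2(0,T;V')$, and \eqref{two} passes to the limit.
\end{proof}

In the Caputo case the bounds can be made explicit. For integers $n$ and
$\varrho>0$ put
\[
\Phi_n(\varrho)=\begin{cases}1,&n\le1,\\ \log(e+1/\varrho),&n=2,\\
1+\varrho^{2-n},&n\ge3.\end{cases}
\]
For $\ell\in\{0,1\}$ and $\gamma>0$ define
\begin{equation}\label{ker}
K_\ell^\gamma(r,t)=\begin{cases}
t^{\ell(\alpha-1)-\alpha d/2}\,\Phi_{d-2\ell}(rt^{-\alpha/2})
\exp\big(-\gamma(r^2t^{-\alpha})^{\frac1{2-\alpha}}\big),&0<t\le1,\\[2pt]
t^{-\ell-\alpha}\,\Phi_{d-2\ell}(r),&t>1,
\end{cases}
\end{equation}
and
\begin{align*}
\cP^\gamma[a,F,g](x,t)={}&\int_\Om K_0^\gamma(|x-y|,t)a(y)\,dy
+\int_0^t\!\!\int_\Om K_1^\gamma(|x-y|,t-s)F(y,s)\,dy\,ds\\
&+\int_0^t\!\!\int_{\pa\Om}K_1^\gamma(|x-y|,t-s)g(y,s)\,dS_y\,ds .
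\end{align*}

\begin{theorem}\label{expl}
Assume \eqref{coef} and let $a,F,g\ge0$. The solution of \eqref{eq}, \eqref{bc}
satisfies
\begin{equation}\label{twoP}
C_1^{-1}\cP^{\gamma_1}[a,F,g]\le u\le C_2\cP^{\gamma_2}[a,F,g]
\quad\mbox{in }\Om\times(0,T).
\end{equation}
The positive constants $C_1,\gamma_1$ depend only on $\Om,\kappa,M,\alpha$. The
positive constants $C_2,\gamma_2$ depend in addition on $T$ or, under
\eqref{diss}, on $\delta$ instead of $T$.
\end{theorem}

The two sides of \eqref{twoP} differ only in the constants, so neither can be
improved in form. Some condition such as \eqref{diss} is needed for an upper bound
uniform in $T$: if $a=c=1$ and $\sigma=F=g=0$, the solution is the Mittag-Leffler
function $E_{\alpha,1}(t^\alpha)$, which grows exponentially. Before the proof we
note a consequence.

\begin{corollary}[Strict positivity up to the boundary]\label{pos}
Under the assumptions of Theorem \ref{expl} there are $C,\gamma>0$, depending only
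on $\Om,\kappa,M,\alpha$, such that
\begin{equation}\label{low}
Cu(x,t)\ge\theta_0(t)\|a\|_{L^1(\Om)}+\int_0^t\theta_1(t-s)
\big(\|F(s)\|_{L^1(\Om)}+\|g(s)\|_{L^1(\pa\Om)}\big)ds,
\end{equation}
where $\theta_\ell(t)=(1+t)^{-\ell-\alpha}\exp(-\gamma t^{-\alpha/(2-\alpha)})$.

Let $t_*=0$ if $a\not\equiv0$. Otherwise let $(0,t_*)$ be the largest initial
interval on which $F$ and $g$ vanish. Then $u=0$ for $t<t_*$, and
$\inf_{\Om\times(t_1,T)}u>0$ for every $t_1\in(t_*,T)$.
\end{corollary}

\begin{proof}
For $r\le\operatorname{diam}\Om$ and $\gamma$ large we have
$K_\ell^{\gamma_1}(r,t)\ge\theta_\ell(t)$, which gives \eqref{low}. The right-hand
side of \eqref{low} is continuous and positive on $(t_*,T]$. The vanishing for
$t<t_*$ follows from the upper bound in \eqref{twoP}.
\end{proof}

Since its right-hand side does not depend on $x$, \eqref{low} also holds for the
trace of $u$, and at every point of $\overline\Om\times(0,T)$ if $u$ is continuous
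there.

Theorem \ref{expl} follows at once from Theorem \ref{main} and the next lemma,
because $\omega_-<0$ always and $\omega_+<0$ under \eqref{diss}. The computation
is of the same kind as in \cite{CKKW,JK}.

\begin{lemma}\label{const}
Let $a,F,g\ge0$, and let $v$ be the solution with data $(a,F+g\,dS)$ in the
setting (C), in the Caputo case. Then $v$ satisfies \eqref{twoP} with constants
depending only on $d,\operatorname{diam}\Om,\alpha,\mu,\omega,T$. If $\omega<0$,
they do not depend on $T$.
\end{lemma}

\begin{proof}
Let $W(z)=\sum_{j\ge0}(-z)^j/(j!\,\Gamma(1-\alpha-\alpha j))$ be the
Wright--Mainardi function, and let $\beta=1/(1-\alpha)$. We use the following
classical facts (\cite[Appendix F]{Ma}, \cite{Zo}). The function $W$ is continuous
and positive on $[0,\infty)$, the quotient $-z^{-\beta}\log W(z)$ has a finite
positive limit as $z\to\infty$, and for $\la\in\R$
\[
\int_0^\infty W(z)e^{-\la z}dz=E_{\alpha,1}(-\la),\qquad
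\int_0^\infty\alpha zW(z)e^{-\la z}dz=E_{\alpha,\alpha}(-\la).
\]
With $\la=\mu|\xi|^2-\omega$ and $f=F+g\,dS$, the spatial Fourier transform of $v$
satisfies $\hat v=\hat a+J^\alpha(\hat f-\la\hat v)$. Hence
\[
\hat v=E_{\alpha,1}(-\la t^\alpha)\hat a
+\big(t^{\alpha-1}E_{\alpha,\alpha}(-\la t^\alpha)\big)*\hat f .
\]
By Fubini's theorem, $v$ is given by the formula for $\cP^\gamma$ with
$K_\ell^\gamma$ replaced by
\begin{equation}\label{Z}
Z_\ell(r,t)=t^{-\ell-\alpha}\int_0^\infty(\alpha\tau)^\ell W(\tau t^{-\alpha})
e^{\omega\tau}(4\pi\mu\tau)^{-d/2}e^{-r^2/(4\mu\tau)}d\tau .
\end{equation}
It remains to compare $Z_\ell$ with \eqref{ker} for $r\le\operatorname{diam}\Om$.
Put $n=d-2\ell$ and $\varrho=rt^{-\alpha/2}$.

Let $t\le T$ and substitute $\tau=t^\alpha z$. Since $\beta>1$, the function
$W(z)e^{\omega t^\alpha z}$ lies between constant multiples of $e^{-\eta z^\beta}$
for two values of $\eta>0$. So $Z_\ell$ lies between constant multiples of
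$t^{\ell(\alpha-1)-\alpha d/2}I(\varrho)$ for these two values, where
\[
I(\varrho)=\int_0^\infty z^{-n/2}
\exp\Big(-\eta z^\beta-\frac{\varrho^2}{4\mu z}\Big)dz .
\]
For $\varrho\le1$, splitting the integral at $\varrho^2$ and $1$ shows that
$I(\varrho)$ is comparable to $\Phi_n(\varrho)$.

For $\varrho\ge1$ let $z_0=\varrho^{2/(\beta+1)}$, so that
$z_0^\beta=\varrho^2/z_0=\varrho^{2/(2-\alpha)}$. Integrating over $[z_0,2z_0]$
only gives $I(\varrho)\ge C^{-1}\exp(-C\varrho^{2/(2-\alpha)})$. On the other hand,
$z^\beta+\varrho^2/z\ge z_0^\beta$ for all $z>0$. We use this on one half of the
exponent and $\varrho\ge1$ on the other half, and get
$I(\varrho)\le C\exp(-\varrho^{2/(2-\alpha)}/C)$. This proves the bounds for
$t\le T$, since the two expressions in \eqref{ker} are comparable for
$1\le t\le T$.

Finally let $\omega<0$ and $t>1$. Then $W(\tau t^{-\alpha})\le C$ for all $\tau$,
and $W(\tau t^{-\alpha})\ge C^{-1}$ for $\tau\le1$. Both
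\[
\int_0^\infty\tau^{-n/2}e^{\omega\tau-r^2/(4\mu\tau)}d\tau
\quad\mbox{and}\quad\int_0^1\tau^{-n/2}e^{\omega\tau-r^2/(4\mu\tau)}d\tau
\]
are comparable to $\Phi_n(r)$ for $r\le\operatorname{diam}\Om$. By \eqref{Z},
$Z_\ell$ is comparable to $t^{-\ell-\alpha}\Phi_n(r)$, uniformly in $t>1$.
\end{proof}

Next we compare solutions for different coefficients. The first assertion below
proves the conjecture made after \cite[Theorem 4.2]{LY}, and also removes the sign
condition on $\sigma$.

\begin{theorem}\label{mono}
Let $u_1,u_2$ solve \eqref{eq}, \eqref{bc} with the same $a_{ij},b_j$ and the same
data $a,F,g\ge0$, and with bounded coefficients $c_1\ge c_2$ and
$\sigma_1\le\sigma_2$ of any sign. Then $u_1\ge u_2$.

Suppose also that $a\not\equiv0$ and that, for some $t_1<T$, either $c_1\ne c_2$
on a set of positive measure in $\Om\times(0,t_1)$ or $\sigma_1\ne\sigma_2$ on a
set of positive measure in $\pa\Om\times(0,t_1)$. Then
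$\inf_{\Om\times(t_1,T)}(u_1-u_2)>0$.
\end{theorem}

\begin{proof}
The difference $u_1-u_2$ solves the problem with coefficients $c_1,\sigma_1$,
initial value $0$, source $(c_1-c_2)u_2$ and boundary datum
$(\sigma_2-\sigma_1)u_2$. These data are non-negative by Theorem \ref{main}, so
$u_1\ge u_2$. If $a\not\equiv0$, then $u_2$ and its trace are positive by
\eqref{low}. Hence Corollary \ref{pos} applies to $u_1-u_2$ with $t_*<t_1$.
\end{proof}

We close the section by showing that the monotonicity in \eqref{K} cannot be
dropped, even for plain non-negativity. This is close to the characterization of
completely positive kernels by Cl\'ement and Nohel \cite{CN}.

\begin{proposition}
Let $0\le k\in L^1(0,T)$. Suppose that for all large $\la$ and all
$0\le F\in C_0^\infty(0,T)$, the Neumann problem for
$\pa_t^ku-\Delta u+\la u=F(t)$ has a non-negative solution. Then $k$ agrees almost
everywhere with a non-increasing function.
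\end{proposition}

\begin{proof}
Let $Y_\la\ge0$ be the spatial mean of $\la u$. Then $k*Y_\la+\la\,1*(Y_\la-F)=0$.
Hence $\|Y_\la\|_{L^1}\le\|F\|_{L^1}$, and so $1*(Y_\la-F)\to0$ in $L^1(0,T)$ as
$\la\to\infty$. It follows that $k*Y_\la\to k*F$ as distributions. If
$0\le\psi\in C_0^\infty(0,T)$ and $\psi F=0$, then
\[
0\le\la\int_0^T(Y_\la-F)\psi\,dt=\int_0^T(k*Y_\la)\psi'\,dt
\longrightarrow\int_0^T(k*F)\psi'\,dt .
\]
Taking $F=\rho_\ep$ and $\ep\to0$ gives $\int_0^Tk\psi'\,dt\ge0$ for every
$0\le\psi\in C_0^\infty(0,T)$.
\end{proof}

\section{Two-sided comparison principles for semilinear equations}\label{s5}

Let $\mathfrak f(x,t,\eta,\xi)$ and $\mathfrak g(x,t,\eta)$ be measurable in
$(x,t)$ and Lipschitz continuous with constant $M$ in $\eta\in[-m,m]$ and
$\xi\in\R^d$. Assume that $\mathfrak f(\cdot,\cdot,0,0)$ and
$\mathfrak g(\cdot,\cdot,0)$ are square integrable. We consider \eqref{eq},
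\eqref{bc} with $F$ and $g$ replaced by
\begin{equation}\label{semi}
\mathfrak f(x,t,u,\nabla u)+F\qquad\mbox{and}\qquad\mathfrak g(x,t,u)+g .
\end{equation}
Taking $F,g\ge0$ or $F,g\le0$ gives upper or lower solutions, with an inequality
also in the boundary condition. Such boundary inequalities, and dependence on
$\nabla u$, are not covered by the comparison theorems of \cite[Section 6]{LY}.

\begin{theorem}\label{sl}
Let $u_1,u_2$ be solutions of the problem with \eqref{semi} and data
$(a_i,F_i,g_i)$, $i=1,2$. Suppose that $|u_i|\le m$, $a_1\ge a_2$, $F_1\ge F_2$ and
$g_1\ge g_2$. Then $u_1-u_2$ satisfies \eqref{twoP} and \eqref{low} with the data
$a_1-a_2$, $F_1-F_2$, $g_1-g_2$. If \eqref{diss} holds and
$\mathfrak f,\mathfrak g$ are non-increasing in $\eta$, all constants are
independent of $T$.
\end{theorem}

\begin{proof}
Put $w=u_1-u_2$ and, omitting the arguments $x,t$,
\begin{gather*}
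\tilde c=\frac{\mathfrak f(u_1,\nabla u_1)-\mathfrak f(u_2,\nabla u_1)}{w},\qquad
\tilde\sigma=\frac{\mathfrak g(u_1)-\mathfrak g(u_2)}{w},\\
\tilde b=\frac{\mathfrak f(u_2,\nabla u_1)-\mathfrak f(u_2,\nabla u_2)}
{|\nabla w|^2}\,\nabla w,
\end{gather*}
with value zero where the denominator vanishes. These functions are measurable and
bounded by $M$. The function $w$ solves the linear problem with coefficients
$b+\tilde b$, $c+\tilde c$, $\sigma-\tilde\sigma$, so Theorem \ref{expl} and
Corollary \ref{pos} apply. In the monotone case $\tilde c,\tilde\sigma\le0$, and
\eqref{diss} is inherited.
\end{proof}

\begin{example}\rm
Assume \eqref{diss}, let $\mathfrak f,\mathfrak g$ be non-increasing in $\eta$, and
let $F=g=0$. Let $u_\infty(x)$ be a stationary solution and $u$ a solution for all
$t>0$ with $a\ge u_\infty$, both bounded by $m$. Then for $t>1$ the difference
$u(x,t)-u_\infty(x)$ is comparable to
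\[
t^{-\alpha}\int_\Om\Phi_d(|x-y|)\,(a-u_\infty)(y)\,dy .
\]
So the rate $t^{-\alpha}$ in \cite[Proposition 6.2]{LY} is exact throughout $\Om$
whenever $a\ge u_\infty$ and $a\not\equiv u_\infty$.
\end{example}

\section{Harnack inequality for local solutions}\label{s6}

We now discard the boundary condition, and consider the Caputo case. After a
translation, let $B_{4r}\subset\Om$. We call $u\in L^2(0,T;H^1(B_{4r}))$ a
\emph{local solution} with initial value $a\in L^2(B_{4r})$ if \eqref{weak} holds
in $H^{-1}(B_{4r})$ with $f=0$. For $t_0\ge0$ with $t_0+4r^{2/\alpha}\le T$ put
\[
Q_-=B_r\times(t_0+r^{2/\alpha},t_0+2r^{2/\alpha}),\qquad
Q_+=B_r\times(t_0+3r^{2/\alpha},t_0+4r^{2/\alpha}),
\]
and
\[
N(x,t)=t^{-\alpha}r^{2-d}\int_{B_{2r}}\Phi_d\Big(\frac{|x-y|}r\Big)a(y)\,dy .
\]

\begin{theorem}\label{har}
There are $r_0=r_0(d,\kappa,M)>0$ and $C=C(d,\kappa,M,\alpha)$ such that, for
$r\le r_0$, every local solution with $u\ge0$ in $B_{4r}\times(0,T)$ and $a\ge0$
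satisfies
\begin{equation}\label{H}
C^{-1}N(x,t)\le u(x,t)\le C\Big(N(x,t)+\inf_{Q_+}u\Big),\qquad(x,t)\in Q_- .
\end{equation}
In particular, $\sup_{Q_-}u\le C\inf_{Q_+}u$ if $a=0$ in $B_{2r}$, or if $d=1$.
If $b_j=c=0$, no restriction on $r$ is needed.
\end{theorem}

The first inequality in \eqref{H} shows that the term $N$ in the second cannot be
reduced, apart from a constant factor. It also explains the counterexample of
\cite{DKSZ}, since $\Phi_d$ is unbounded exactly when $d\ge2$. The case $d=1$ is
due to Ryszewska and Zacher \cite{RZ}, who also allow more general kernels.

\begin{proof}
Passing to $u(rx,r^{2/\alpha}t)$ multiplies $b_j$ by $r$ and $c$ by $r^2$. So we
may assume that $r=1$ and $|b_j|,|c|\le M_0$. We work in the setting (D) with
$O=B_4$. By Lemmas \ref{key}, \ref{par}(ii) and \ref{const}, the solution $w$ with
non-negative $L^2$ data $(a_0,f)$ vanishing outside $B_3$ satisfies
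\begin{equation}\label{dir}
C^{-1}\cP^{\gamma_1}[a_0,f,0]\le w\le C\cP^{\gamma_2}[a_0,f,0]
\quad\mbox{in }B_3\times(0,T).
\end{equation}
Here the spatial integrals are over $B_3$, and the constants depend only on
$d,\kappa,M,\alpha$. We approximate $u$ by such solutions, using a penalized form
of the classical balayage argument.

\smallskip\noindent{\bf (I) Approximation from below.}
Let $E=B_3\setminus\overline{B_2}$ and $a_0=a1_{B_2}$. Let
$w_n\in L^2(0,T;H^1_0(B_4))$ solve
\[
\pa_t^\alpha(w_n-a_0)+(A+n1_E)w_n=n1_Eu .
\]
The operator $A+n1_E$ satisfies \eqref{gar} with the same constants as $A$. Since
$(w_n-u)^+\le w_n^+$, Lemma \ref{wmp} applies to this operator with $z=w_n-u$ and
$z_0=a_0-a$. It gives $w_n\le u$. Hence $F_n=n1_E(u-w_n)$ is non-negative. We can
write $w_n=w^0+p_n$, where $w^0$ and $p_n$ are the solutions for the operator $A$
with data $(a_0,0)$ and $(0,F_n)$. By \eqref{dir} both are non-negative in $B_3$,
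so both are at most $u$ there.

\smallskip\noindent{\bf (II) Convergence.}
Choose $\eta\in C_0^\infty(B_4)$ with $\eta=1$ in $B_3$. Define
$f_\eta\in L^2(0,T;H^{-1}(B_4))$ by
$\langle f_\eta,v\rangle=\langle A(\eta u),v\rangle-\langle Au,\eta v\rangle$. This
vanishes for $v\in H^1_0(B_3)$. The function $z_n=\eta u-w_n$ solves
\[
\pa_t^\alpha\big(z_n-(\eta a-a_0)\big)+(A+n1_E)z_n=f_\eta .
\]
By Theorem \ref{wp} it is bounded in $L^2(0,T;H^1_0(B_4))$. Let $z$ be a weak limit
point. Dividing the integrated equation by $n$, we find $1*(1_Ez)=0$, so $z=0$ in
$E\times(0,T)$. Therefore the restriction of $z$ to $B_2$ lies in
$L^2(0,T;H^1_0(B_2))$. Testing with functions in $H^1_0(B_2)$ shows that it is the
solution in $B_2$ with zero data, so it vanishes. Thus $w_n\to u$ weakly in
$L^2(B_2\times(0,T))$.

\smallskip\noindent{\bf (III) Completion of the proof.}
For $x\in B_1$ and $y\in E$ we have $1\le|x-y|\le4$. Hence, by \eqref{ker},
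\[
K_1^{\gamma_2}(|x-y|,s)\le C(1+s)^{-1-\alpha}\quad(s>0),\qquad
K_1^{\gamma_1}(|x-y|,s)\ge s^{-1-\alpha}\quad(s>1).
\]
If $(x,t)\in Q_-$, $(x',t')\in Q_+$ and $s<t$, then $1<t'-s\le3(1+t-s)$. So
\eqref{dir} gives
\[
p_n(x,t)\le C\int_0^t(1+t-s)^{-1-\alpha}\|F_n(s)\|_{L^1(E)}\,ds
\le C'p_n(x',t')\le C'u(x',t').
\]
Thus $w_n\le w^0+C'\inf_{Q_+}u$ in $Q_-$, and by (II) the same holds for $u$. By
\eqref{dir} and \eqref{ker}, $w^0$ is comparable to $N$ in $B_1\times(1,T)$. As
$w^0\le u$, this proves \eqref{H}.

If $a=0$ in $B_2$, then $N=0$. If $d=1$, then $N$ does not depend on $x$, and
$\sup_{Q_-}N\le4^\alpha\inf_{Q_+}N\le C\inf_{Q_+}u$.
\end{proof}

\section{Concluding remarks}

Lemma \ref{key} uses no scaling property of $k$ and no regularity in $t$. It
reduces pointwise bounds for the fractional problem to parabolic bounds that are
uniform over piecewise constant choices of the operator. It does require that $k$
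be independent of $x$, so equations of space-dependent order are not covered.

Theorem \ref{main} holds for all kernels \eqref{K}, whereas we have derived the
explicit bounds and the Harnack inequality only in the Caputo case. We have not
tried to find the best values of $\mu_\pm$, $\omega_\pm$ or $\gamma_1,\gamma_2$.

\appendix
\section*{Appendix: Proof of Lemma \ref{par}}
\setcounter{section}{1}
\setcounter{equation}{0}

We combine Davies' method for the upper bound \cite{Dav} with Aronson's method for
the lower bound \cite{Ar}. Upper bounds under Robin conditions go back to Daners
\cite{Dan}. For the removal of the boundary term and the reflection, compare
\cite{Dan2,Ni}.

Given a product \eqref{prod}, let $\cA(s)$ equal $A(t_j),A(t_{j-1}),\dots,A(t_0)$
on consecutive intervals of lengths $\tau_j,\dots,\tau_0$, starting at $s=0$.
Extend it constantly to the rest of $\R$. Let $U(s,s')$, $s\ge s'$, be the solution
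operator of $w'+\cA(s)w=0$, so that $U=U(\tau,0)$. Testing with $w^-$ shows that
$U(s,s')$ preserves non-negativity. The first four steps concern the setting (R),
and the constants in the first three depend only on $\Om,\kappa,M$.

\medskip\noindent{\bf First Step: the parabolic Harnack inequality up to the
boundary.}
The trace operator is bounded from $W^{1,1}(\Om)$ to $L^1(\pa\Om)$. By the
Hahn--Banach theorem, for each $t_i$ there are a vector field $p$ and a function
$p_0$, both bounded by $C(\Om)M$, with
\[
\int_{\pa\Om}\sigma(\cdot,t_i)\psi\,dS=\int_\Om(p\cdot\nabla\psi+p_0\psi)\,dx,
\qquad\psi\in W^{1,1}(\Om).
\]
Taking $\psi=wv$, we obtain
\begin{equation}\label{A1}
\langle\cA(s)w,v\rangle=\int_\Om\big(\mathbf a\nabla w\cdot\nabla v
+w\,p\cdot\nabla v+v\,q\cdot\nabla w+\zeta wv\big)dx,
\end{equation}
where $\mathbf a$ is elliptic with constant $\kappa$ and all coefficients are
bounded. This class is closed under time reversal and taking adjoints. The first
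three steps use only \eqref{A1}, so they also apply to $U(s,s')^*$.

We use the theorem of Aronson and Serrin \cite{AS} (see also \cite{Ar}) in the
following form. Weak solutions of parabolic equations with a form \eqref{A1} and
bounded measurable coefficients are locally H\"older continuous. If
$\Lambda_0\ge1$, $\rho\le1$, and $w\ge0$ is a weak solution in
$B_{2\Lambda_0\rho}(x_0)\times(s-\rho^2,s+2\rho^2)$, then
$w(x,s)\le Cw(y,s+\rho^2)$ for $x,y\in B_{\Lambda_0\rho}(x_0)$. Here $C$ depends
only on $\Lambda_0,d,\kappa$ and the bounds for the coefficients.

Near a boundary point, $\Om=\{x_d>\psi(x')\}$ after a rotation, with $\psi$
Lipschitz. The map $(x',x_d)\mapsto(x',x_d-\psi(x'))$ is bi-Lipschitz and has
Jacobian one. It therefore preserves the time derivative and the class \eqref{A1}.
Even reflection in the last variable then gives a weak solution across the flat
boundary of an equation in the same class.

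Using finitely many charts, we obtain $\Lambda\ge2$, $\rho_0\in(0,1]$ and $C$ with
the following property. Let $x_0\in\overline\Om$ and $\rho\le\rho_0$. Let $w\ge0$
satisfy the weak equation in
$(\Om\cap B_{\Lambda\rho}(x_0))\times(s-\rho^2,s+2\rho^2)$ for all test functions
in $H^1(\Om)$ supported in $B_{\Lambda\rho}(x_0)$. Then $w$ is continuous there, up
to $\pa\Om$, and
\begin{equation}\label{A2}
w(x,s)\le Cw(y,s+\rho^2),\qquad x,y\in\overline\Om\cap\overline{B_\rho(x_0)}.
\end{equation}
We also use two standard properties of bounded Lipschitz domains. First,
$|\Om\cap B_\rho(x)|\ge C^{-1}\rho^d$ for $x\in\overline\Om$ and $\rho\le1$.
Second, any $x,y\in\overline\Om$ are joined in $\overline\Om$ by a curve of length
at most $C|x-y|$.

\medskip\noindent{\bf Second Step: the upper bound.}
For $\xi\in\R^d$ let $U_\xi(s,s')=e^{\xi\cdot x}U(s,s')e^{-\xi\cdot x}$, and put
$\theta=s-s'$. Testing the equation with $e^{2\xi\cdot x}w$ gives
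\[
\|U_\xi(s,s')\|_{L^2\to L^2}\le e^{C(1+|\xi|^2)\theta}.
\]
Let $\va\ge0$, $w=U(\cdot,s')(e^{-\xi\cdot x}\va)$ and
$\rho=\min\{\rho_0,\sqrt\theta\}$. Averaging \eqref{A2} over
$y\in\Om\cap B_\rho(x)$, we get
\[
e^{\xi\cdot x}w(x,s)\le C\rho^{-d/2}e^{|\xi|\rho}\|U_\xi(s+\rho^2,s')\va\|
\le C\theta^{-d/4}e^{C(1+|\xi|^2)\theta}\|\va\| .
\]
By positivity this bounds $U_\xi(s,s')$ from $L^2$ to $L^\infty$. The same estimate
for the adjoint bounds it from $L^1$ to $L^2$. Writing
$U_\xi(\tau,0)=U_\xi(\tau,\tau/2)U_\xi(\tau/2,0)$, we conclude that $U$ has an
integral kernel $G$ with
\[
G(x,y)\le C\tau^{-d/2}\exp\big(C_3(1+|\xi|^2)\tau-\xi\cdot(x-y)\big).
\]
Minimizing over rational $\xi$ gives the upper bound in \eqref{gauss}, with
$\mu_+=\omega_+=C_3$.

\medskip\noindent{\bf Third Step: the lower bound.}
Let $\rho=\min\{\rho_0,\sqrt{\tau/2}\}$. By linearity we may assume that $\va\ge0$
vanishes outside $B_\rho(y_0)$ for some $y_0\in\Om$. Put $w(s)=U(s,0)\va$, and let
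$\chi$ be the characteristic function of $\Om\cap B_{\Lambda\rho}(y_0)$. Define
\[
z(s)=U(\rho^2,\rho^2-s)^*\chi\quad(s\ge0),\qquad z(s)=\chi\quad(s<0).
\]
In $\Om\cap B_{\Lambda\rho}(y_0)$, the function $z$ solves the heat equation for
$s<0$ and the adjoint equation for $s>0$, and it is continuous in $L^2$ at $s=0$.
So it is a weak solution, across $s=0$, of one equation of the class \eqref{A1}. By
\eqref{A2}, $1=z(y_0,0)\le Cz(y,\rho^2)$ for $y\in\Om\cap B_\rho(y_0)$. Therefore
$(w(\rho^2),\chi)=(\va,z(\rho^2))\ge C^{-1}\|\va\|_{L^1}$. Hence there is
$x_1\in\Om\cap B_{\Lambda\rho}(y_0)$ with
\[
w(x_1,\rho^2)\ge C^{-1}\rho^{-d}\|\va\|_{L^1}\ge C^{-1}\tau^{-d/2}\|\va\|_{L^1}.
\]

Join $x_1$ to $x\in\overline\Om$ by a curve of length $l\le C|x-x_1|$. Let $n$ be
the least integer with
\[
n\ge\max\{(\tau-\rho^2)/\rho^2,\ l^2/(\tau-\rho^2)\},
\]
and put $\rho_1^2=(\tau-\rho^2)/n$. Then $l/n\le\rho_1\le\rho$ and
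$n\le C(1+\tau+|x-x_1|^2/\tau)$. Applying \eqref{A2} $n$ times along the curve,
with radius $\rho_1$, gives $w(x,\tau)\ge C^{-n}w(x_1,\rho^2)$. Since
$|x-x_1|\le|x-y|+C\sqrt\tau$ for $y\in B_\rho(y_0)$, we arrive at
\[
w(x,\tau)\ge C^{-1}\tau^{-d/2}\int_\Om
\exp\Big(-C\tau-C\frac{|x-y|^2}\tau\Big)\va(y)\,dy .
\]
This is the lower bound in \eqref{gauss}.

\medskip\noindent{\bf Fourth Step: decay under \eqref{diss}.}
Let $\va\ge0$ and $z(s)=U(s_1,s)^*\va$ for $s\le s_1$. With $c,\sigma$ the
coefficients of $\cA(s)$,
\[
\frac d{ds}\int_\Om z\,dx=\langle\cA(s)1,z\rangle
=\int_\Om|c|z\,dx+\int_{\pa\Om}\sigma z\,dS\ge0 .
\]
By the Third Step, $z(s)\ge C^{-1}\|\va\|_{L^1}$ on $\overline\Om$ for
$s_1-2\le s\le s_1-1$. Hence
$\|z(s_1-2)\|_{L^1}\le(1-\delta/C)\|\va\|_{L^1}$. By iteration and duality,
$\|U(s_1,s)\|_{L^\infty\to L^\infty}\le Ce^{-2\ep(s_1-s)}$ for some $\ep>0$. For
$\tau\ge2$ we write $U=U(\tau,1)U(1,0)$ and use the Second Step, to get
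\begin{equation}\label{A3}
G(x,y)\le Ce^{-2\ep\tau}.
\end{equation}
Since $\Om$ is bounded, \eqref{A3} for $\tau\ge2$ and the Second Step for
$\tau\le2$ give the upper bound with $\omega_+=-\ep$. This proves (i).

\medskip\noindent{\bf Fifth Step: the setting (D).}
By the Poincar\'e inequality we can choose $M_0,\ep>0$ so that
$\langle A(t)v,v\rangle\ge2\ep\|v\|^2$ on $H^1_0(B_4)$. Then
$\|U(s,s')\|_{L^2\to L^2}\le e^{-2\ep(s-s')}$.

For $\va\ge0$, the Dirichlet solution is at most the solution in the setting (R)
with $\Om=B_4$ and $\sigma=0$. This is seen by testing with the positive part of
their difference. So the estimates of the Second Step hold. For $\tau\ge2$, the
factorization $U=U(\tau,\tau-1)U(\tau-1,1)U(1,0)$ through $L^2$ gives \eqref{A3},
and we get the upper bound with $\omega_+=-\ep$.

For the lower bound we repeat the Third Step with $y_0,x\in B_3$, $\Lambda=2$,
$\rho_0=1/4$, and with the segment from $x_1$ to $x$ as the curve. All the balls
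used then lie in $B_4$, so only the interior Harnack inequality is needed. This
proves (ii). \qed

\end{document}
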